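\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\Lie}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}{\operatorname{pr}}

\title{Gradient-Like Flows and Isotropic Thimbles\\ in Stratified Morse Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a point stratum of a complex analytic Whitney stratification, and let $f$ be a smooth function which is Morse at $p$. For any prescribed K\"ahler form, we construct a continuous gradient-like vector field near $p$, tangent to the strata, whose ascending and descending sets are finite unions of isotropic cells. This strengthens the known half-dimension bounds for these sets. The same holds for real parts of holomorphic Morse functions, on strata of any dimension. As a global counterpart, we show that every stratified Stein domain has an isotropic skeleton.
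\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a symplectic explanation for the dimension bounds of complex stratified Morse theory. The main result (Theorem \ref{main}) produces, near a Morse critical point and for any given K\"ahler form, a gradient-like flow whose ascending and descending sets are isotropic. These sets play the part of Lefschetz thimbles on a singular variety. The global counterpart (Theorem \ref{stein}) is an isotropic skeleton for every stratified Stein domain.

\subsection{Classical Morse Theory}

Let $h$ be a holomorphic function on a K\"ahler manifold $(X,\omega)$, with a nondegenerate critical point $p$. The gradient flow of $\re h$ is Hamiltonian. It preserves $\omega$ and contracts the descending manifold of $p$, so this manifold is isotropic, and the same goes for the ascending manifold. These are the Lefschetz thimbles. Similarly, the gradient flow of a K\"ahler potential expands $\omega$, and its descending manifolds form the isotropic skeleton of a Stein domain (see \cite{CE}). In both cases, the bound by half the dimension is a consequence of isotropy.

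Neither argument applies to a singular variety. The gradients on the individual strata do not fit together into a flow, and there is no linearization at a singular point.

\subsection{Stratified Morse Theory}

Let $X$ be a complex manifold with a complex analytic Whitney stratification $\cS$. Singular varieties appear as closed unions of strata. Let $f:X\to\R$ be smooth. A point $p$ of a stratum $A$ is \emph{critical} if it is critical for $f|_A$. It is \emph{Morse} if, in addition, the Hessian of $f|_A$ is nondegenerate and $d_pf$ annihilates no limit of tangent spaces to larger strata.

By a \emph{stratified vector field} we mean a rugose vector field tangent to the strata, in the sense of Verdier (see Section 2.1). Such a field is continuous on $X$ and smooth on each stratum, and it has a continuous flow preserving the strata. A vector field $V$ on a neighborhood $\cU$ of a Morse point $p$ is \emph{$\nabla f$-like} if $V_p=0$ and $Vf>0$ on $\cU\setminus\{p\}$. The ascending and descending sets $M^\pm_V(p)$ consist of the points whose trajectories stay in $\cU$ and tend to $p$ as time tends to $\mp\infty$.

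\begin{defn}[{\cite[Definition 1.5]{G2}}]
A closed set is cellular if it is a finite disjoint union of cells $C_0,\dots,C_N$, where each $C_j$ is a submanifold of a stratum diffeomorphic to an open ball, and each $C_0\cup\dots\cup C_j$ is closed.
\end{defn}

For a point stratum $\{p\}$, Goresky and MacPherson \cite[Part II, \S6.6]{GM} conjectured the existence of a gradient-like flow with Whitney stratified sets $M^\pm_V(p)$ satisfying
\begin{equation}\label{bound}
\dim_\R M^\pm_V(p)\cap S\le\dim_\C S\qquad\text{for all } S\in\cS .
\end{equation}
Grinberg isolated (\ref{bound}) as \cite[Conjecture 1.4]{G1}, leaving the class of vector fields open. For algebraic $\cS$ and a dense set of linear $f$, he confined $M_V^\pm(p)$ to an arbitrarily small neighborhood of a semi-algebraic set obeying these bounds \cite[Theorem 1.5]{G1}. Cho and Marelli \cite{CM} obtained (\ref{bound}) for real parts of holomorphic functions, using L\^e's vanishing polyhedra (see \cite{LM}). Grinberg \cite[Theorem 1.6]{G2} proved (\ref{bound}) for all Morse $f$, with cellular $M^\pm_V(p)$. These results concern dimension only, and they use weakly controlled vector fields, which need not be continuous. We prove the following.

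\begin{thm}\label{main}
Let $p$ be a Morse critical point of $f$ lying in a stratum $A$, and let $\omega$ be any K\"ahler form near $p$. Assume that $A=\{p\}$ or, more generally, that the Hessian of $f|_A$ is positive definite on one Lagrangian subspace of $T_pA$ and negative definite on another. Then there is a stratified $\nabla f$-like vector field $V$ on a neighborhood $\cU$ of $p$ such that:

(i) the sets $M^\pm_V(p)$ are cellular in $\cU$, and $V$ is tangent to their cells;

(ii) every cell is isotropic for $\omega$.
\end{thm}

The hypothesis on the Hessian holds, for every $\omega$, when $f$ is the real part of a holomorphic function. Indeed, a nondegenerate complex quadratic form is $\sum a_jw_j^2$, with $a_j>0$, in suitable unitary coordinates. Isotropy gives the bound (\ref{bound}) for all complex submanifolds at once.

\begin{cor}
For the field $V$ of Theorem \ref{main} and every complex submanifold $S\subset\cU$, whether or not it is a stratum, the Hausdorff dimension of $M^\pm_V(p)\cap S$ is at most $\dim_\C S$.
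\end{cor}

\begin{proof}
Let $C$ be a cell. Near each of its points $x$, the set $C\cap S$ lies in a submanifold with tangent space $T_xC\cap T_xS$. This is an isotropic subspace of the symplectic space $T_xS$.
\end{proof}

We do not claim that the cells form a Whitney stratification, or that $V$ is Hamiltonian or weakly controlled. If one asks only for (\ref{bound}), our construction also gives a more regular field.

\begin{thm}\label{lip}
Let $\{p\}$ be a stratum. If $d_pf$ lies in a certain dense open subset of $T^*_pX$, then there is a Lipschitz $\nabla f$-like vector field near $p$, tangent to the strata, which satisfies (\ref{bound}) for Hausdorff dimension. This statement becomes false if ``Lipschitz'' is replaced by ``$C^1$''.
\end{thm}

\subsection{Stein Domains}

We write $d^c\phi=-d\phi\circ J$. If $\omega=dd^c\phi$ is a K\"ahler form, then $\iota_{\nabla\phi}\,\omega=d^c\phi$.

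\begin{thm}\label{stein}
Let $\phi$ be a smooth strictly plurisubharmonic function on $(X,\cS)$, and let $\omega=dd^c\phi$. Suppose that $\cB=\{\phi\le a\}$ is compact and that $a$ is not a stratified critical value. Then there is a continuous semiflow of embeddings $\sigma_t:\cB\to\cB$, $t\ge0$, preserving the strata and smooth on each of them, such that:

(i) $\sigma_t^*\omega=e^{-t}\omega$ on every stratum;

(ii) the skeleton $\bigcap_t\sigma_t(\cB)$ is cellular, with $\omega$-isotropic cells.
\end{thm}

This is a symplectic counterpart of the bound on the homotopy dimension of a Stein space \cite{Ha}. Related conjectures, about dimension only, appear in \cite[Part II, \S$1.1^*$]{GM} and \cite[Conjecture 1.13]{G2}.

The proof of Theorem \ref{main} has three steps.

\emph{Step 1.} Liouville and contact vector fields can be made tangent to the strata by adding Hamiltonian terms (Section 2). A plurisubharmonic function can be modified so that its critical points are minima in the normal directions (Section 3). These two facts already give Theorem \ref{stein}.

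\emph{Step 2.} We apply them to the complex link. A stratified form of Gray's stability argument turns its skeleton into a set on which a Liouville form for $\omega$ vanishes. The Liouville cone over this set is the thimble $K$ (Section 4).

\emph{Step 3.} We construct a flow in which all trajectories outside the two thimbles miss $p$ (Section 5).

Several ideas are borrowed. Relating the flow near $p$ to a gradient-like flow on the complex link is the method of \cite{G2}. Vector fields which repel from the strata go back to M.-H. Schwartz, and were used in Morse theory by Ludwig \cite{Lu}. The contact forms and vector fields of Section 4 are modeled on those of Thurston--Winkelnkemper \cite{TW} and Giroux \cite{Gi}.

\section{Technical Preliminaries}

\subsection{Rugose Vector Fields}

Let $M$ be a smooth manifold with a Whitney stratification. Write $\tau_x$ for the tangent space at $x$ to the stratum through $x$, and $M_i$ for the union of the strata of dimension at most $i$. We always assume Verdier's condition (w): near any point of a stratum $S$, in local coordinates,
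\[
\dist(v,\tau_{x'})\le C\,|v|\,|x-x'|\qquad(x\in S,\ v\in\tau_x,\ x'\in M).
\]
Complex analytic Whitney stratifications satisfy (w) \cite[Chapter V, Theorem 1.2]{Te}. The condition passes to products with $\R$ and to submanifolds transverse to the strata.

A section $\xi$ of a vector bundle is \emph{rugose} if it is smooth on each stratum and, near any point of a stratum $S$, satisfies $|\xi(x)-\xi(x')|\le C|x-x'|$ for $x\in S$, $x'\in M$. We use two facts from \cite[\S4]{Ve}, whose proofs need only condition (w).

\smallskip
(V1) Every $v\in\tau_x$ is a value of a stratified vector field. Hence smooth vector fields lift to stratified ones along any smooth map which is a submersion on each stratum. Stratified fields can be patched by partitions of unity.

(V2) A stratified vector field has unique trajectories. Its flow is continuous, and acts by diffeomorphisms on each stratum.
\smallskip

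By uniqueness and the Arzel\`a--Ascoli theorem, a uniformly small perturbation of a stratified field changes its flow uniformly little, on compact sets and for bounded times.

\subsection{Cores}

The image of a rugose field under a rugose flow need not be rugose. For this reason we will transport functions instead of vector fields. Call a continuous function \emph{regular} on a compact set $C$ if it is smooth near $C$ and has no stratified critical point in $C$.

\begin{defn}\label{core}
Let $P\subset\Omega$ be compact subsets of $M$. We call $P$ a core of $\Omega$ in $M$ if, for every neighborhood $U$ of $P$, there is a continuous $\theta:M\to\R$ such that $\{\theta\le1\}$ is compact, $\theta$ is regular on $\{0\le\theta\le1\}$, and
\[
P\subset\{\theta<0\},\qquad\{\theta\le0\}\subset U,\qquad\Omega\subset\{\theta<1\}.
\]
\end{defn}

\begin{lemma}\label{transport}
Let $s:M\to\R$ be smooth, and let $D$ be a stratified field with $Ds=1$. Assume that each trajectory meeting $s^{-1}[0,1]$ runs from $M^0=s^{-1}(0)$ to $M^1=s^{-1}(1)$, and let $\Phi:M^0\to M^1$ be the resulting homeomorphism.

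(i) Let $\theta:M^0\to\R$ be regular on $C$. After an arbitrarily small perturbation of $D$, supported in a fixed compact set and keeping $Ds=1$, the function $\theta\circ\Phi^{-1}$ is regular on $\Phi(C)$.

(ii) If $P$ is a core of $\Omega$ in $M^0$, then $\Phi(P)$ is a core of $\Phi(\Omega)$ in $M^1$.
\end{lemma}

\begin{proof}
Extend $\theta$ to a function $\hat\theta$ constant on trajectories, and let $\hat C\subset s^{-1}[0,1]$ be the set swept out by $C$. By (V2), near $\hat C$ the map $(s,\hat\theta)$ is a smooth submersion on each stratum. So it suffices to make $\hat\theta$ smooth on a neighborhood of $\hat C$ in $M$.

Suppose $\hat\theta$ is smooth near $\hat C\cap M_{i-1}$. There is a smooth function $\tilde\theta$ near $\hat C\cap M_i$ which agrees with $\hat\theta$ on $M_i\cup M^0$. Indeed, near $M_{i-1}$ we may take $\hat\theta$ itself, near the other points we use the transversality of $M^0$ to the strata, and the local choices can be patched. By (V1), near $\hat C\cap M_i$ there is a stratified field $W$ with $Ws=0$ and $W\tilde\theta=1$. Replace $D$ by
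\[
D-\chi\cdot(D\tilde\theta)\,W,
\]
where the cut-off function $\chi$ equals $1$ near $\hat C\cap M_i$. The function $D\tilde\theta$ is rugose and vanishes on $M_i$. So $D$ is unchanged on $M_i$, and the change is small if $\supp\chi$ is thin. The new field kills $\tilde\theta$ near $\hat C\cap M_i$. Trajectories passing close to this set stay close to it for $s\in[0,1]$, so the new $\hat\theta$ equals $\tilde\theta$ near it. Induction on $i$ proves (i).

Part (ii) follows, since the three inclusions of Definition \ref{core} survive a small change in $\Phi$ and $\Phi^{-1}$.
\end{proof}

\begin{lemma}\label{outward}
Let $\Omega\subset M$ be a compact domain with smooth boundary, and let $\xi$ be a stratified field pointing strictly outward along $\partial\Omega$. Then the set $P$ of points whose forward trajectories stay in $\Omega$ is a core of $\Omega$.
\end{lemma}

\begin{proof}
Using a thin collar, choose a continuous $\gamma$ with $\Omega=\{\gamma\le0\}$, with $\partial\Omega=\{\gamma=0\}$ and $\{\gamma\le1\}$ compact, such that $\gamma$ is smooth and $\xi\gamma>0$ near $\{0\le\gamma\le1\}$. Cut off $\xi$ outside $\Omega$ so that it vanishes on $\{\gamma\ge1/2\}$, and let $\Phi_T$ be its flow. The sets $\Phi_{-T}(\Omega)$ decrease to $P$. For large $T$, the function $\gamma\circ\Phi_T$ therefore satisfies the inclusions of Definition \ref{core}. Lemma \ref{transport}(i), applied to $\partial_s-T\xi$ on $M\times\R$, makes it regular.
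\end{proof}

\subsection{Hamiltonian Corrections}

Let $b$ be a rugose vector field on $M$, not necessarily tangent to the strata. Let $B:T^*M\oplus\R\to TM$ be a rugose bundle map satisfying the following condition.

\smallskip
$(*)$ Whenever $\tau\subset T_xM$ is a limit of spaces $\tau_{x_j}$ with $x_j\to x$, the map $B(\cdot,0)$ takes the annihilator of $\tau$ isomorphically onto a complement of $\tau$.
\smallskip

Taking $\tau=\tau_x$, we get a projection $\pi_x:T_xM\to\tau_x$. It is discontinuous in $x$, but locally bounded, by $(*)$ and the compactness of Grassmannians. A \emph{correction} of $b$ is a stratified vector field of the form $b+B(dg,g)$, where $g$ is a $C^1$ function with rugose differential.

The basic example is a K\"ahler manifold with a complex stratification, with $B$ defined by $\iota_{B(\nu,c)}\,\omega=\nu$. We call this the \emph{symplectic case}. Here $(*)$ holds because $\tau$ is complex, and $\pi_x$ is the orthogonal projection.

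\begin{lemma}\label{correct}
Let $F\subset M$ be compact, possibly empty. Assume that each stratum $S$ meets $F$ in a compact set, near which $b|_S$ is tangent to $S$. Let $e:TM\to\R$ be continuous and convex on each fiber, with $e(\pi b)\le0$. Let $\varepsilon:M\to[0,\infty)$ be continuous and positive off $F$. Then $b$ has a correction $V$ with $e(V)\le\varepsilon$, supported in any given neighborhood of $\supp b$.
\end{lemma}

\begin{proof}
Fix a Riemannian metric and numbers $0=c_{-1}<c_0<c_1<\dots<1$. Starting with $V_{-1}=b$, we construct fields $V_i=b+B(dg_i,g_i)$ which are tangent to the strata of $M_i$, equal $b$ near $F\setminus M_i$, and satisfy $e(\pi V_i)\le c_i\varepsilon$ on all of $M$.

Given $V_{i-1}$, put $M'=M\setminus M_{i-1}$ and $S=M_i\cap M'$. This is a closed submanifold of $M'$. There is a unique smooth conormal field $\nu$ on $S$ with $V_{i-1}+B(\nu,0)=\pi V_{i-1}$. It vanishes near $F\cap S$. Near a point of a stratum $T\subset M_{i-1}$, conditions $(*)$ and (w) and the rugosity of $V_{i-1}$ give
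\begin{equation}\label{nu}
|\nu_x|\le C\dist(V_{i-1}(x),\tau_x)\le C'\dist(x,T).
\end{equation}
Choose a smooth function $G$ on $M'$, with $G=0$ and $dG=\nu$ along $S$. We can make it vanish near $F\cap M'$, and outside a small neighborhood of $\supp V_{i-1}$.

There are smooth functions $\chi:M'\to[0,1]$, equal to $1$ near $S$ and supported in any given neighborhood of $S$, for which $|G\,d\chi|$ is less than any given positive continuous function on $M'$. To see this, take a chart in which $S=\{z=0\}$, so that $G=O(|z|)$. A cut-off function of $\log|z|/\log\delta$, passing from $1$ at $|z|=\delta^2$ to $0$ at $|z|=\delta$, has $|z|\,|d\chi|=O(1/|\log\delta|)$. Now patch by a locally finite partition of unity, choosing $\delta$ separately in each chart.

Put $g_i=g_{i-1}+\chi G$, where $\chi G$ is extended by zero, and let $r=\dist(\cdot,M_{i-1})$. We choose $\chi$ so that $|G\,d\chi|\le r$ and $|\chi G|\le r^2$. We also make $\supp\chi$ so thin that each of its points $x'$ is within $r(x')$ of some $x\in S$ with $|dG_{x'}|\le|\nu_x|+r(x')$. By (\ref{nu}), $d(\chi G)=O(\dist(\cdot,T))$ near each point of $T$. Thus $g_i$ is $C^1$ with rugose differential, and $V_i$ is tangent to the strata of $M_i$.

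Finally, put $\tilde V=V_{i-1}+B(dG,G)$. On $M'$ we have
\[
V_i=(1-\chi)V_{i-1}+\chi\tilde V+B(G\,d\chi,0).
\]
The field $\tilde V$ is continuous and equals $\pi V_{i-1}$ on $S$. By Whitney's condition (a) and the local boundedness of $\pi$, we have $(\pi\tilde V)_{x'}\to(\pi V_{i-1})_x$ as $x'\to x\in S$. Fix $c\in(c_{i-1},c_i)$. Since $\varepsilon>0$ on $\supp G$, we get $e(\pi\tilde V)\le c\varepsilon$ on a neighborhood of $S$. Take $\supp\chi$ inside this neighborhood. By convexity, the sum of the first two terms obeys the same bound. The third term is supported in $\supp G$ and can be made as small as we please. Hence we can achieve $e(\pi V_i)\le c_i\varepsilon$.
\end{proof}

Finitely many inequalities, each valid for $\pi b$ near a compact set, can be imposed together on those sets. One multiplies the corresponding functions $e$ by cut-off functions and takes their maximum.

\section{Plurisubharmonic Morse Lemma}

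Suppose that a stratum is given by $z=0$ in coordinates $x=(w,z)$, and that $b=(b_0(w),z/2)$ with $b_0$ smooth and $b_0(0)=0$. Applying (w) to the first component and Whitney's condition (b) to the second, we get
\begin{equation}\label{radial}
\dist(b_x,\tau_x)=o(|z|)\qquad\text{as }x\to0 .
\end{equation}

\begin{defn}
A critical point of a function $\psi$ on a stratified complex manifold is split if there are holomorphic coordinates $(w,z)$ centered at it, in which its stratum is $\{z=0\}$ and $\psi=\psi(w,0)+C|z|^2$, where $C>0$ and $\psi(w,0)$ has a nondegenerate critical point at $0$.
\end{defn}

Let $\psi$ be strictly plurisubharmonic. Near a split point, its gradient for the metric $dd^c\psi$ has the form $(b_0(w),z/2)$, and $b_0$ has a hyperbolic zero. By (\ref{radial}), a split point is isolated among the stratified critical points.

\begin{lemma}\label{split}
Let $L$ be a complex manifold with a complex analytic Whitney stratification. Let $\phi$ be a strictly plurisubharmonic function on $L$ whose stratified critical set is compact. Then there is a strictly plurisubharmonic $\psi$, equal to $\phi$ outside a compact set, whose stratified critical points are finite in number, split, and have distinct values.
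\end{lemma}

\begin{proof}
Start with $\psi=\phi$, and suppose that all critical points in $L_{i-1}$ are split. Then the critical points in $L_i\setminus L_{i-1}$ form a compact set. A $C^2$-small perturbation with compact support in $L\setminus L_{i-1}$ makes them nondegenerate on their strata. It suffices to make each such point $q$ split, by a change in a small polydisc which does not alter $\psi|_{L_i}$. Any new critical points then lie in larger strata.

Take coordinates $(w,z)$ at $q$ with $L_i=\{z=0\}$. Let $G(z)=\vartheta(\log|z|^2)$, where $\vartheta(s)=e^s$ for $s\le0$, the derivatives $\vartheta',\vartheta''$ are positive, and $\vartheta'$ is bounded. Then $G$ is strictly plurisubharmonic and equals $|z|^2$ on the unit ball. It grows logarithmically, and $dG\to0$ at infinity.

Choose cut-off functions $\beta(w,z)$, $\beta_1(w)$, $\beta_2(z)$, equal to $1$ near $0$. We take $\beta$ supported in the polydisc and equal to $1$ near $\supp\beta_1\times\{0\}$, and $\beta_2$ supported in the unit ball. For small $\delta>0$, set
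\[
\psi'=\psi-\beta_1(w)\,\beta_2(z/\delta)\,\bigl(\psi(w,z)-\psi(w,0)\bigr)+C\,\beta\,\delta\,G(z/\delta).
\]
Then $\psi'=\psi$ on $L_i$, and $\psi'=\psi(w,0)+C|z|^2/\delta$ near $q$. We check the Levi form on a vector $\zeta=(\zeta_w,\zeta_z)$. That of $\psi$ is at least $3c|\zeta|^2$, for some $c>0$.

Since $\psi(w,z)-\psi(w,0)$ and its $w$-derivatives are $O(|z|)$, the Levi form of the second term is bounded in absolute value by $C(\delta|\zeta_w|^2+\delta^{-1}|\zeta_z|^2)$, with $C$ independent of $\delta$. This fixes $C$. On the support of the second term, the Levi form of the third is $C\delta^{-1}|\zeta_z|^2$. So $\psi'$ is strictly plurisubharmonic there.

Elsewhere, the Levi form of the third term has three parts. The part with two derivatives on $G$ is nonnegative. The part with two derivatives on $\beta$ is $O(\delta|\log\delta|)|\zeta|^2$. Since $|d\beta|^2=O(\beta)$, the mixed part is bounded by
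\[
C'\beta^{1/2}\,|(dG)(z/\delta)|\,|\zeta_z|\,|\zeta| .
\]
Choose $R$, independent of $\delta$, so that this is at most $c|\zeta|^2$ for $|z|\ge R\delta$. For $|z|\le R\delta$, it is at most $c|\zeta|^2+C''\beta|\zeta_z|^2$, while the first part is at least $c_R\,\delta^{-1}\beta|\zeta_z|^2$ with $c_R>0$. So $\psi'$ is strictly plurisubharmonic for small $\delta$.

At the end of the induction, we separate the critical values by adding a small function which is constant near each critical point.
\end{proof}

A \emph{box} is a compact set $\cB=\{\max_j\gamma_j\le1\}$, given by finitely many continuous functions $\gamma_j$, each smooth near its \emph{face} $\cB\cap\{\gamma_j=1\}$. A possibly discontinuous field $\xi$ \emph{points out} of $\cB$ if each $\xi\gamma_j$ has a positive lower bound near the corresponding face.

\begin{lemma}\label{cells}
Let $M,b,B,\pi$ be as in Section 2.3, and let $\cB$ be a box. Let $\Psi$ be a smooth function, and let $\Sigma\subset\{\max\gamma_j<1\}$ be a finite set on which $d\Psi=0$ and $\Psi$ is injective. Assume the following.

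(a) Near each $q\in\Sigma$, we have $b=(b_0(w),z/2)$ as in (\ref{radial}), the zero of $b_0$ is hyperbolic, and $b\Psi\ge c|x|^2$ with $c>0$.

(b) The function $(\pi b)\Psi$ has a positive lower bound near each point of $\cB\setminus\Sigma$.

(c) The field $\pi b$ points out of $\cB$.

\noindent
Then $b$ has a correction $V$ which points out of $\cB$, and for which the set $P$ of points whose forward trajectories stay in $\cB$ is cellular. Moreover, let $\alpha$ be a $1$-form which is smooth on each stratum and satisfies $\Lie_V\alpha=\mu\alpha$ there, for some function $\mu$. If $\Lie_b\alpha=\alpha$ on the stratum of each $q\in\Sigma$ near $q$, then $\alpha$ vanishes on the cells.
\end{lemma}

\begin{proof}
By (\ref{radial}), $|\pi b-b|=o(|z|)$ at each $q$. With (a) and (b), this gives $(\pi b)\Psi\ge c'\dist(\cdot,\Sigma)^2$ near $\cB$. Apply Lemma \ref{correct}, taking for $F$ a union of small closed discs around the points $q$ in their strata. We obtain a correction $V$ which points out of $\cB$, has $V\Psi>0$ on $\cB\setminus\Sigma$, and satisfies $|V-b|\le|z|/4$ near each $q$.

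A forward trajectory staying in $\cB$ converges to some $q\in\Sigma$. Near $q$ we have $V|z|\ge|z|/4$, so the trajectory lies in the stratum of $q$. Thus $P$ is the union of the ordinary stable manifolds $C_q$ of the hyperbolic zeros $q$ within their strata. These are open cells, and they are embedded because $\Psi$ increases along trajectories. The union of the $C_q$ with $\Psi(q)\le a$ consists of the points whose forward trajectories stay in $\cB\cap\{\Psi\le a\}$, so it is closed.

Let $v$ be tangent to $C_q$ near $q$. The forward flow contracts $v$ to zero and multiplies $\alpha(v)$ by $e^t$. Hence $\alpha(v)=0$. The flow preserves $\ker\alpha$, so $\alpha$ vanishes on all of $C_q$.
\end{proof}

\section{Construction of the Set $K$}

We turn to Theorem \ref{main}, and assume that $f(p)=0$. Choose holomorphic coordinates $x=(w,z)$ centered at $p$ and unitary at $p$, with $A=\{z=0\}$ and $w\in\C^k$. Put
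\[
\rho=(|w|^4+|z|^2)^{1/2},\qquad\Delta_t(w,z)=(t^{1/2}w,\,tz).
\]
For a point stratum, $k=0$ and everything involving $w$ can be ignored. This section proves the following.

\begin{prop}\label{thimble}
Choose $C_0$ sufficiently large, then $C_1>C_0$ sufficiently large, then $t_1>0$ sufficiently small. There exist a stratified field $Z$ near $p$ and a compact set $K$, consisting of $p$ and backward half-trajectories of $Z$ which start in $\{f>t_1\}$ and converge to $p$, such that:

(i) $\rho<C_0f$ and $Zf>0$ on $K\setminus\{p\}$;

(ii) $K\cap\{f<t_1\}$ is cellular in $\{f<t_1\}$, with isotropic cells to which $Z$ is tangent;

(iii) for $0<t'\le t_1$, the set $K\cap\{f=t'\}$ is a core of $\{f=t',\,\rho\le C_0t'\}$ in $\{f=t',\,\rho<C_1t'\}$.
\end{prop}

\subsection{Estimates Near the Critical Point}

Write $w=u+iv$. After a unitary change of $w$, which does not affect $\rho$, the positive Lagrangian subspace is $\{v=0\}$, and
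\[
f=\re\ell(z)+Q(u+\Theta v)-Q'(v)+O(\rho|x|),\qquad Q(w)=\sum a_jw_j^2,\quad a_j>0 .
\]
Here $\ell$ is complex linear, $\Theta$ is a real matrix, and $Q'$ is positive definite. For $s\in[0,1]$, put
\[
q_s=Q(u+s\Theta v)-(1-s)Q(v)-sQ'(v),\qquad f_s^*=\re\ell+q_s,\qquad f_s=f_s^*+s(f-f_1^*).
\]
Each $q_s$ is nondegenerate. We have $f_1=f$ and $f_0=\re h$, where
\[
h=\ell(z)+Q(w).
\]
As $t\to0$, we have $t^{-1}f_s\circ\Delta_t\to f_s^*$ in $C^1$ on compact sets, uniformly in $s$.

Let $N_x=\tau_x\cap\{dw=0\}$. There are $c_0>0$ and $\kappa\in(0,1]$ such that, for $x\notin A$ near $p$:

\smallskip
(T1) every $\zeta\in\C^k$ lifts to a vector $(\zeta,\,O(|z||\zeta|))\in\tau_x$;

(T2) $\dist((0,z),N_x)=O(|x|^\kappa|z|)$;

(T3) the norm of $\ell|_{N_x}$ is at least $c_0$.
\smallskip

\noindent
Indeed, (T1) is condition (w). By Whitney's condition (b) and (T1), the supremum of $\dist((0,z),N_x)/|z|$ over $|x|\le r$ tends to $0$ with $r$. It is a subanalytic function of $r$, so it is $O(r^\kappa)$. Finally, by (T1), every limit of the $\tau_x$ at $p$ has the form $\C^k\times\lim N_x$, so (T3) follows from the Morse condition.

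The next lemma is a weighted version of \cite[Lemma 3.6]{G1}.

\begin{lemma}\label{cone}
If $C_0$ is large, then for all $x\ne p$ near $p$ and all $s$, the form $df_s$ is nonzero on $\tau_x$. If moreover $\rho(x)\ge C_0|f_s(x)|$, then $df_s$ and $d\rho$ are independent on $\tau_x$.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples $x_j\to p$, apply $\Delta_{\rho(x_j)}^{-1}$, and pass to a limit $(w,z)$ with $\rho=1$. By (T1)--(T3), the rescaled tangent spaces subconverge to $\C^k\times N$, where $z\in N$, and either $N=0$ or $\|\ell|_N\|\ge c_0$. In both cases $df_s^*\ne0$ on this space, which proves the first assertion.

For the second, we would have $df_s^*=c\,d\rho$ on $\C^k\times N$. Evaluating on $(w/2,z)$ gives $c=f_s^*(w,z)$, so $|c|\le1/C_0$. If $N\ne0$, then $|c|\ge c_0$. If $N=0$, then $c$ is an eigenvalue of $q_s$. Both are impossible for large $C_0$.
\end{proof}

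Fix a potential $\phi$ for $\omega$ with $\phi=|x|^2/4+O(|x|^3)$, so that $\nabla\phi=x/2+O(|x|^2)$. Let
\[
Z^*=(w/2-\bar w/4,\;z/2).
\]
This linear field has weights $\frac14,\frac34,\frac12$ on $u,v,z$.

\begin{lemma}\label{liouville}
Near $p$ there is a stratified field $Z$ such that $\lambda=\iota_Z\omega$ satisfies $d\lambda=\omega$ on each stratum, and $Z=Z^*+(O(|x|^2),0)+O(|x|^\kappa|z|)$.
\end{lemma}

\begin{proof}
Adding to $\nabla\phi$ the Hamiltonian field of a multiple of $\sum u_jv_j$, we get a smooth Liouville field of the form $Z^*+O(|x|^2)$. Its normal component along $A$ is $O(|w|^2)$. Cancel it with the Hamiltonian field of a function which is real linear in $z$ and is $O(|w|^2|z|)$. The resulting field $b$ is tangent to $A$, so $b=Z^*+(O(|x|^2),O(|x||z|))$. By (T1) and (T2), $|\pi b-b|=O(|x|^\kappa|z|)$. Now apply the symplectic case of Lemma \ref{correct}, with $F$ a closed ball in $A$ around $p$, with $e(\zeta)=|\zeta-b|-C|x|^\kappa|z|$, and with $\varepsilon=|x|^\kappa\dist(x,F)$.
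\end{proof}

\subsection{A Box in a Level Set}

Put $y=\im h$. On the hypersurface $\{\re h=t\}$, consider the functions
\[
\gamma_1=\frac{Q(u)}{2t},\quad\gamma_2=\frac{Q(v)}{\epsilon t},\quad\gamma_3=\frac{|z|}{Rt},\quad\gamma_4=1+\frac{|y|-\delta}{t},\qquad\Gamma=\max_j\gamma_j ,
\]
and the box $\cB=\{\Gamma\le1\}$.

The constants are chosen in the following order. The numbers $\epsilon\in(0,\frac12)$ and $R$ are fixed in Claims 1 and 2, independently of the later choices. Next comes $C_0$. Then we choose $c>2$ and $C_1$ so that, on $\{\re h=t\}$ and for all $0<\delta\le t$,
\[
\{\rho\le C_0t\}\subset\{\Gamma<c-1\},\qquad\{\Gamma\le c\}\subset\{\rho<C_1t\}.
\]
Then $t$ is taken small; the symbols $O$ and $o$ refer to $t\to0$. The thickness $\delta\in(0,t]$ is chosen last.

Let $Y=\{\re h=t,\ \rho<C_1t\}$. By Lemma \ref{cone}, it is transverse to the strata.

\medskip\noindent
{\bf Claim 1:} The backward $Z$-trajectories from $\cB$ converge to $p$. For every $s$, we have $\rho<C_0f_s$ and $Zf_s>0$ along them, and $f_s>t/2$ on $\cB$.

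\begin{proof}
Let $x(T)$ be the position at time $-T$. Put $t_T=te^{-T/2}$ and $(\hat u,\hat v,\hat z)=\Delta_{t_T}^{-1}x(T)$. As long as this point stays in $\{\rho\le C_1\}$, Lemma \ref{liouville} gives
\[
\frac{d}{dT}(\hat u,\hat v,\hat z)=(0,-\hat v/2,0)+O(t_T^{\kappa/2}).
\]
The error has integral $o(1)$ over $T\ge0$. So the point stays, for all $T$, within $o(1)$ of $(\hat u_0,e^{-T/2}\hat v_0,\hat z_0)$, where
\[
Q(\hat u_0)\le2,\quad Q(\hat v_0)\le\epsilon,\quad|\hat z_0|\le R,\quad\re\ell(\hat z_0)+Q(\hat u_0)=1+Q(\hat v_0).
\]
On $\{v=0\}$ we have $f_s^*=\re\ell+Q(u)=2Z^*f_s^*$. Therefore both $f_s/t_T$ and $2Zf_s/t_T$ are within $C\epsilon^{1/2}+o(1)$ of $1$, with $C$ independent of $R$. Fix $\epsilon$ so that both exceed $1/2$. Since $\rho/t_T$ is bounded in terms of $R$, the claim holds for large $C_0$.
\end{proof}

For $x\in Y$, let $E_x=\tau_x\cap\ker dh$, and let $n_x\in\tau_x$ be the vector orthogonal to $E_x$ with $dh(n_x)=i$. For $s\in[0,1]$, put
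\[
Z_s=(1-s)\nabla\phi+sZ,\qquad\eta_s=\pr_E Z_s+y\,n,
\]
where $\pr$ denotes orthogonal projection for $\omega$. The discontinuous field $\eta_s$ is tangent to the strata of $Y$.

\medskip\noindent
{\bf Claim 2:} The field $\eta_s$ points out of $\cB$, uniformly in $s$. Also, $\eta_0\gamma_j>0$ wherever $1\le\gamma_j=\Gamma\le c$.

\begin{proof}
The case $j=4$ follows from $\eta_sy=y$. For the other cases, write
\[
\eta_s=\tilde Z-\bigl(dh(\tilde Z)-iy\bigr)\,m,\qquad\tilde Z=\pr_{\tau_x}Z_s,\quad m=-in .
\]
By Lemma \ref{liouville}, (T1) and (T2), the vector $\tilde Z$ differs from $(w/2-s\bar w/4,\,z/2)$ by at most $C|w|^2+o(t)$. The constants $C,C',C''$ in this proof do not depend on $\epsilon,R,c,C_0,C_1$.

Suppose $x\notin A$. Then $|m|\le2/c_0$ by (T3), and $|\ell(z)|\le t+|y|+C|w|^2$. Hence, for small $t$,
\[
\bigl|\eta_s-(w/2-s\bar w/4,\,z/2)\bigr|\le C'(t+|y|+|w|^2)\le C''\max(\Gamma,1)\,t .
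\]
It follows that $\eta_sQ(u)\ge Q(u)/2+O(t^{3/2})$ and $\eta_sQ(v)\ge Q(v)+O(t^{3/2})$, which settles $j=1,2$. Also $\eta_s|z|\ge|z|/2-C''\max(\Gamma,1)t$, which settles $j=3$ if we take $R=4C''$.

Suppose $x\in A$. Then $Q(u)=t+Q(v)$ and $z=0$. So the closed set $A\cap Y$ misses $\{\gamma_j=\Gamma\ge1\}$ for $j=1,3$, and only $j=2$ remains. Now $|w|$ is comparable to $t^{1/2}$, and the metric is standard up to $O(t^{1/2})$. Therefore
\[
m_j=\frac{a_j\bar w_j}{2\sum_l a_l^2|w_l|^2}+O(1),\qquad dh(\tilde Z)-iy=t-\frac s2\bigl(t+2Q(v)\bigr)+O(t^{3/2}).
\]
The leading term in the second formula is nonnegative if $s=0$ or $Q(v)\le t/2$. This covers all the points in question. There, the imaginary part of the $j$-th component of $\eta_s$ is $b_jv_j+O(t)$ with $b_j\ge1/2$. So again $\eta_sQ(v)\ge Q(v)+O(t^{3/2})$.
\end{proof}

\subsection{A Family of Contact Forms}

Let $L=Y\cap\{y=0\}$. It is a complex hypersurface transverse to the strata. For a point stratum, it is the complex link. On $L$, the field $\eta_0$ is the gradient of $\phi$ along the strata. By Claim 2, the critical points of $\phi$ on $L\cap\{\Gamma<1\}$ form a compact set. Lemma \ref{split} gives a function $\psi$ on $L$, equal to $\phi$ outside a compact subset of $\{\Gamma<1\}$, whose critical points in $L\cap\cB$ form a finite set $\Sigma$ of split points.

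By transversality, the split coordinates at $q\in\Sigma$ extend to holomorphic coordinates $(h,w',z')$ on $X$ in which the stratum of $q$ is $\{z'=0\}$. Extend $\psi$ smoothly to a neighborhood of $L$ in $X$. We make it independent of $h$ in these coordinates near each $q$, and equal to $\phi$ near $L\cap\{\Gamma\ge1\}$. Put $\psi_s=(1-s)\psi+s\phi$. If $\delta$ is small, then $dd^c\psi_s$ is positive on $\ker dh$ near $\cB$, and $\psi=\phi$ near the first three faces.

For a constant $\Lambda>0$, consider three paths of $1$-forms on a neighborhood $Y'$ of $\cB$ in $Y$:
\[
\Lambda\,dy+d^c\psi_s,\qquad\Lambda\,dy+\iota_{Z_s}\omega,\qquad(1-s)\Lambda\,dy+\lambda .
\]
Join them into one path $\alpha_s$, smooth in $s$ and constant outside $[0,1]$, from $\alpha_0=\Lambda\,dy+d^c\psi$ to $\alpha_1=\lambda$. The forms $\alpha_s$ and $\dot\alpha_s$ are rugose. On each stratum, $d\alpha_s$ is the restriction of a smooth form $\varpi_s$, which is $dd^c\psi_s$ on the first path and $\omega$ on the other two.

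\medskip\noindent
{\bf Claim 3:} Let $\Lambda$ be large and $Y'$ small. Let $x\in Y'$, and let $\tau\supset\tau_x$ be any complex subspace of $T_xX$. Then, for every number $H$ and covector $\nu$, the system
\begin{equation}\label{system}
\alpha_s(\xi)=H,\qquad\nu+\iota_\xi\varpi_s=\mu\,\alpha_s
\end{equation}
on the space $\tau\cap T_xY$ has a unique solution $(\xi,\mu)$.

\begin{proof}
The form $\varpi_s$ is nondegenerate on $E=\tau\cap\ker dh$. So its kernel on $\tau\cap T_xY$ is spanned by a vector $n$ with $dy(n)=1$. It suffices to show that $\alpha_s(n)>0$. By Whitney's condition (a), the pairs $(x,\tau)$ with $x$ in a compact set form a compact set, so $n$ is bounded. This settles the first two paths, for large $\Lambda$. On the third path, $n=JG/|G|^2$, where $G$ is the gradient of $\re h$ along $\tau$. Since $Z\in\tau$, we get $\lambda(n)=Z(\re h)/|G|^2$, which is positive by Claim 1.
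\end{proof}

Taking $\tau=T_xX$, the solution $\xi$ defines a rugose bundle map $B(\nu,H)$ on $Y'$ for fixed $s$, and also on $Y'\times\R$. It satisfies $(*)$. Indeed, limits of tangent spaces to the strata of $Y$ have the form $\tau\cap T_xY$ as in Claim 3. If $\nu$ annihilates such a space and $B(\nu,0)$ lies in it, then Claim 3 gives $\xi=0$ and $\mu=0$, so $\nu=0$. Restricting (\ref{system}) in the same way shows that $\pi B(\nu,H)$ is the solution for $\tau=\tau_x$. In particular, substitution into (\ref{system}) gives
\begin{equation}\label{contact}
\pi B(dy,y)=\frac{Z^E+y\,n}{\alpha_s(n)},
\end{equation}
where $Z^E\in E$ is defined by $\iota_{Z^E}\varpi_s=\alpha_s$ on $E$.

Near the first three faces, the numerator of (\ref{contact}) is one of the fields $\eta$ of Claim 2. Everywhere, its $y$-component is $y$. So the field (\ref{contact}) points out of $\cB$, uniformly in $s$. This remains true when $\delta$ is decreased.

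\subsection{Proof of Proposition \ref{thimble}}

{\it Step 1: A core on which $\alpha_0$ vanishes.}
Take $s=0$, and let $b=\Lambda B(dy,y)$ and $\Psi=\psi+y^2$. We check the hypotheses of Lemma \ref{cells}. We have just proved (c). Near $q\in\Sigma$, in the coordinates $(y,w',z')$, we have $b=y\,\partial_y+\nabla\psi$. This gives (a), and also $\Lie_b\alpha_0=\alpha_0$ near $q$. By (\ref{contact}),
\[
(\pi b)\Psi=\frac{\Lambda}{\alpha_0(n)}\Bigl(|\nabla_E\psi|^2+y\,d\psi(n)+2y^2\Bigr).
\]
This has a positive lower bound near each point of $(L\cap\cB)\setminus\Sigma$, by Whitney's condition (a). By (\ref{radial}), the same holds near each point of a punctured neighborhood of $\Sigma$. So (b) holds once $\delta$ is small enough.

Let $\xi$ be the correction given by Lemma \ref{cells}. On each stratum it solves (\ref{system}) with $H=\Lambda y+g$ and $\nu=dH$, so $\Lie_\xi\alpha_0=\mu\alpha_0$. Hence the set $P_0$ of points whose forward trajectories stay in $\cB$ is cellular, and $\alpha_0$ vanishes on its cells.

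By (V1) and Claim 2, we can extend $\xi$ from a neighborhood of $\cB$ to a stratified field on $Y$, with $\xi\gamma_j>0$ wherever $1\le\gamma_j=\Gamma\le c$. Rounding the corners of $\{\Gamma\le c\}$ gives a smooth domain, lying between $\{\Gamma\le c-1\}$ and $\{\Gamma\le c\}$, out of which $\xi$ points. A trajectory which leaves $\cB$ also leaves this domain. By Lemma \ref{outward}, $P_0$ is a core of $\{\Gamma\le c-1\}$ in $Y$.

\smallskip
{\it Step 2: A core on which $\lambda$ vanishes.}
On $Y'\times\R$, put
\[
b=B(\dot\alpha_s,0)-\Lambda'B(dy,y).
\]
The projection of the first term is locally bounded. So for large $\Lambda'$, the field $-\pi b$ points out of $\cB$, uniformly in $s\in[0,1]$. By Lemma \ref{correct}, some correction $\xi_s$ of $b$ has the same property. Its flow therefore gives embeddings $\Phi_s:\cB\to\cB$. With $H=-\Lambda'y+g$, we have on each stratum
\[
\frac{d}{ds}\Phi_s^*\alpha_s=\Phi_s^*\bigl(\dot\alpha_s+dH+\iota_{\xi_s}\varpi_s\bigr)=\Phi_s^*(\mu\,\alpha_s).
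\]
So $\lambda=\alpha_1$ vanishes on the cells of $P=\Phi_1(P_0)\subset\cB$. Cut off $\xi_s$ outside $\cB$, with compact support in $Y'\cap\{\Gamma<c-1\}$. By Lemma \ref{transport}, $P$ is a core of $\{\Gamma\le c-1\}$ in $Y$. It is then also a core of the smaller set $\{\rho\le C_0t\}$, which contains it by Claim 1.

\smallskip
{\it Step 3: The cone.}
Let $K$ consist of $p$ and the backward $Z$-trajectories from $P$, and let $t_1\le t/2$. Claim 1 gives (i). It also shows that the flow and the function $f$ identify $K\cap\{0<f<t_1\}$ with $P\times(0,t_1)$. The cells in (ii) are $\{p\}$ and the products of the cells of $P$ with $(0,t_1)$. On each stratum we have $\lambda(Z)=0$ and $\Lie_Z\lambda=\lambda$. So $\lambda$ vanishes on these cells, and so does $\omega=d\lambda$. This proves (ii).

\smallskip
{\it Step 4: Change of level.}
Let $0<t'\le t_1$. Take a smooth path of pairs $(F_s,r_s)$ which first goes from $(f_0,t)$ to $(f_0,t')$, and then goes through the functions $f_s$ to $(f,t')$. Put
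\[
M=\{(x,s)\mid F_s(x)=r_s,\ \rho(x)<C_1r_s\}.
\]
By Lemma \ref{cone}, Claim 1 and (V1), there is a stratified field $D$ on $M$ with $Ds=1$, which preserves $\rho/r_s$ on $\{\rho\ge C_0r_s\}$, and which is $\partial_s$ plus a multiple of $Z$ near $M\cap(K\times[0,1])$. These two closed sets are disjoint, so the conditions are compatible. The trajectories of $D$ are defined for all $s\in[0,1]$. They carry $P$ onto $K\cap\{f=t'\}$, and $\{\rho\le C_0t\}$ onto $\{\rho\le C_0t'\}$. Lemma \ref{transport} gives (iii). \hfill$\Box$

\section{Construction of the Flows}

\subsection{Proof of Theorem \ref{main}}

Apply Proposition \ref{thimble} to $f$ and to $-f$, with the same $C_0,C_1,t_1$. This gives sets $K^\pm$ and fields $Z^\pm$. Let $\cU=\{|f|<t_1,\ \rho<2C_1t_1\}$. It suffices to find a stratified $\nabla f$-like field $V$ which is proportional to $Z^\pm$ on $K^\pm$ and has $M_V^\pm(p)=K^\pm\cap\cU$.

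By Lemma \ref{cone} and (V1), on a neighborhood of $\overline\cU$ with $p$ removed there is a stratified field $V_0$ such that
\[
V_0f=1,\qquad V_0\rho=0\ \text{ on }\{\rho\ge C_0|f|\},\qquad V_0=Z^\pm/(Z^\pm f)\ \text{ on }K^\pm\setminus\{p\}.
\]
We modify $V_0$ on $\{f>0\}$. The other side is treated in the same way.

Choose $t_1>t_2>\cdots$ with $C_1t_{j+1}\le C_0t_j$. We will add stratified fields $W_j$, tangent to the levels of $f$, with compact support in
\[
\{t_{j+1}<f<t_j,\ \rho<C_1t_j\}\setminus K^+ .
\]
For any such choice, $\rho$ is preserved on $\{\rho\ge C_1t_1\}$. So each trajectory in $\cU\cap\{f>0\}$ crosses all levels in $(0,t_1]$.

Suppose $W_1,\dots,W_{j-1}$ have been chosen. Let $G_j$ be the set of points of $\{f=t_j,\ \rho\le C_1t_j\}$ whose trajectories cross the level $t_1$ at distance at least $1/j$ from $K^+$. This set is compact and disjoint from $K^+$.

\medskip\noindent
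{\bf Claim:} The field $W_j$ can be chosen so that all trajectories through $G_j$ cross the level $t_{j+1}$ with $\rho>C_0t_j$.

\begin{proof}
By Proposition \ref{thimble}(iii), there is a function $\theta$ on $\{f=t_j,\ \rho<C_1t_j\}$, as in Definition \ref{core}, with $\{\theta\le0\}\cap G_j=\emptyset$. Choose $0<c'<c''<1$ so that $\theta>c'$ on $G_j$ wherever it is defined, and $\theta<c''$ on $\{\rho\le C_0t_j\}$.

Extend $\theta$ smoothly to a neighborhood of $\{c'\le\theta\le c''\}$ in $X$. If this neighborhood is small, then $(f,\theta)$ is a submersion on its strata, so it carries a stratified field with $Wf=0$ and $W\theta=1$. Multiply $W$ by a cut-off function which equals $1$ on $\{c'\le\theta\le c''\}$ in the level $t_j$ and has compact support in $\{\rho<C_1t_j\}\setminus K^+$. The time-one flow of $W$ then takes $G_j$ into the open set $\{\rho>C_0t_j\}$.

Let $\beta\ge0$ be smooth, supported in $(0,1)$, with integral $1$. Put
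\[
W_j=-\epsilon^{-1}\beta\bigl((t_j-f)/\epsilon\bigr)\,W .
\]
In the time $s=(t_j-f)/\epsilon$, the backward trajectories of $V_0+W_j$ solve $\dot x=\beta(s)W-\epsilon V_0$. As $\epsilon\to0$, their time-one map converges, uniformly on $G_j$, to the time-one flow of $W$. So for small $\epsilon$ they enter $\{\rho>C_0t_j\}$ by time $s=1$. After that, $\rho$ is constant along them.
\end{proof}

Let $V'$ be the sum of $V_0$ and all the $W_j$, on both sides of $\{f=0\}$. The supports of the $W_j$ shrink to $p$, so $V'$ is a stratified field on $\cU\setminus\{p\}$, with $V'f=1$.

Consider a trajectory in $\{f>0\}$ which is not in $K^+$. For large $j$, it crosses the level $t_j$ either in $G_j$ or with $\rho>C_1t_j$. In both cases it has $\rho>C_0t_j\ge C_1t_{j+1}$ at the level $t_{j+1}$. Below that level it avoids the remaining supports, and $\rho$ stays constant. So it does not approach $p$. The trajectories in $K^+$ are those of $Z^+$, and they do approach $p$.

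It remains to rescale $V'$ near $p$. Take a locally finite partition of unity $\{\chi_j\}$ on $\cU\setminus\{p\}$ with compact supports, and put $V=\sum\epsilon_j\chi_jV'$ and $V_p=0$. Choose $\epsilon_j>0$ so small that the $j$-th term has supremum norm, rugosity constant along $A$, and $C^j$ norm on $A$ all less than $2^{-j}$. Then $V$ is a stratified $\nabla f$-like field on $\cU$, with the same trajectories off $p$ as $V'$. Hence $M_V^\pm(p)=K^\pm\cap\cU$. \hfill$\Box$

\subsection{Proof of Theorem \ref{lip}}

By Mostowski's theorem \cite{Mo}, near $p$ the stratification has a complex analytic Lipschitz refinement. It is a Whitney stratification in which every vector tangent to a stratum extends locally to a Lipschitz field tangent to the strata. We pass to this refinement. The function $f$ is Morse for it when $d_pf$ lies in a dense open set. Fields obtained from (V1) and patching can now be replaced by locally Lipschitz ones, at the cost of smoothness on the strata.

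Take $K^+$ from Proposition \ref{thimble}, and put $P=K^+\cap\{f=t_1\}$. Each cell of $P$ in a stratum $S$ has dimension less than $\dim_\C S$. On $\{\rho<C_1f\}$ near $p$, choose a locally Lipschitz field $D$, tangent to the strata, with $Df=1$ and with $D(\rho/f)=0$ on $\{\rho\ge C_0f\}$. Replace $K^+$ by the union of $p$ and the backward $D$-trajectories from $P$. The flow of $D$ is locally Lipschitz, so the new $K^+$ obeys (\ref{bound}).

The new $K^+$ also satisfies (i) and (iii) of Proposition \ref{thimble}, with $D$ in place of $Z$. For (iii), approximate $D$ uniformly by stratified fields satisfying the same two equations. Their flows approximate that of $D$, and Lemma \ref{transport}(i) supplies the functions $\theta$. Do the same for $K^-$, and repeat Section 5.1 with locally Lipschitz fields. In the last step, we choose the $\epsilon_j$ so that the Lipschitz constants are summable.

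For the last assertion we use Whitney's example $xy(x-y)(x-(2+s)y)=0$ in $\C^3$. Stratify it with the origin and the rest of the $s$-axis as strata. The flow of a $C^1$ field tangent to the strata induces real linear maps of the planes normal to the axis, matching the four lines at $s$ with those at the image point $s'$. Such a map exists only if $s'\in\{s,\bar s\}$. So the field vanishes along the axis, and it is not $\nabla f$-like. \hfill$\Box$

\section{Skeleta of Stein Domains}

We finish with the proof of Theorem \ref{stein}.

{\it Step 1.} Apply Lemma \ref{split} on $\{\phi<a\}$ to get a function $\psi$, equal to $\phi$ near $\partial\cB$. Put $\omega_0=dd^c\psi$. We use the symplectic case of Section 2.3 for $\omega_0$, with $b=\nabla\psi$ and $\Psi=\psi$. Here $\pi b$ is the gradient of $\psi$ along the strata, so Lemma \ref{cells} applies. It gives a stratified field $V$ pointing out of $\cB$, with $\alpha=\iota_V\omega_0=d^c\psi+dg$. On each stratum, $\Lie_V\alpha=\alpha$. Let $\sigma_t^0$ be the flow of $-V$. It multiplies $\omega_0$ by $e^{-t}$, and $\bigcap_t\sigma_t^0(\cB)$ is cellular, with $\omega_0$-isotropic cells.

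{\it Step 2.} Put $\omega_s=(1-s)\omega_0+s\omega$, and define $b$ on $X\times\R$ by $\iota_b\omega_s=d^c(\psi-\phi)$. By Lemma \ref{correct}, there is a time-dependent stratified field $\xi_s$, supported in a compact subset of $\{\phi<a\}$, with $\iota_{\xi_s}\omega_s=d^c(\psi-\phi)+dg_s$. On each stratum, its flow satisfies
\[
\frac{d}{ds}\Phi_s^*\omega_s=\Phi_s^*\bigl(\omega-\omega_0+dd^c(\psi-\phi)\bigr)=0 .
\]
So $\Phi_1^*\omega=\omega_0$ on each stratum, and $\sigma_t=\Phi_1\circ\sigma_t^0\circ\Phi_1^{-1}$ has the required properties. \hfill$\Box$

\end{document}
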